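\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red]{hyperref}

\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\qand}{\quad\textrm{and}\quad}
\DeclareMathOperator{\Vol}{Vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[An elementary proof of the uniform metrical theorem]
{An elementary proof of the uniform metrical theorem in multiplicative
Diophantine approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

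\begin{document}

\begin{abstract}
Bj\"orklund, Fregoli and Gorodnik used dynamics on the space of lattices to
count, for almost every $(x_1,x_2)\in\bR^2$ and uniformly in the parameters,
the integers $1\le q<T$ with
\[
a<q\cdot\|qx_1\|\cdot\|qx_2\|\le b \qand \|qx_1\|,\|qx_2\|\le c.
\]
We give a short, self-contained proof of their theorem, in which the variance
is bounded by three applications of the overlap estimate for arcs on a circle.
The proof needs fewer hypotheses and gives a smaller error term.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about counting the integers $q\in\bN$ for which the product
\[
q\cdot\|qx_1\|\cdot\|qx_2\|
\]
is small. Here $\ul{x}=(x_1,x_2)$ is a Lebesgue generic point of $\bR^2$, and
$\|\cdot\|$ is the distance to $\bZ$. For a fixed non-increasing function
$\psi$, Gallagher \cite{G} determined when $\|qx_1\|\cdot\|qx_2\|\le\psi(q)$
has infinitely many solutions almost everywhere, and Wang and Yu \cite{WY}
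counted the solutions. In the form given by Harman \cite[Theorem 4.6]{H} (see
also \cite[Appendix]{CT}), their number is
$\Psi+O(\Psi^{1/2}(\ln\Psi)^{2+\eps})$, where $\Psi$ is the expected number.

The exceptional null set in these results depends on $\psi$, so they do not
cover \emph{uniform} problems, where the bound on the product varies with the
range of $q$. Widmer \cite{W} treated such a problem for
$\|qx_1\|\cdot\|qx_2\|\le b$. Bj\"orklund, Fregoli and Gorodnik \cite{BFG}
obtained a uniform asymptotic formula for the sets
\[
L(\ul{x};b):=\big\{q\in\bN \,:\, q\cdot\|qx_1\|\cdot\|qx_2\|\le b\big\}.
\]
Their proof combines a tessellation, estimates for heights of lattices, smooth
approximations of Siegel transforms, and an effective double equidistribution
theorem. We give a proof that uses none of these, and obtain the following
sharper statement. The condition $T\ge16$ only serves to make $\ln\ln T>1$.

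\begin{theorem}\label{Thm_L}
Let $\eps>0$. For almost every $\ul{x}\in\bR^2$ and all $T\ge16$,
\begin{itemize}
\item when $0<b\le1$,
\[
\big|L(\ul{x};b)\cap[1,T)\big|=2b(\ln T)^2
+O_{\ul{x},\eps}\Big(\big(b^{1/2}\ln T+1\big)(\ln\ln T)^{3+\eps}\Big),
\]
\item when $b\ge1$, we have
$\big|L(\ul{x};b)\cap[1,T)\big|\ll_{\ul{x}} b(\ln T)^2$.
\end{itemize}
\end{theorem}

The first part is a special case of a result with more parameters. For
$0\le a<b$ and $0<c\le1/2$, we follow \cite{BFG} and write
\begin{align*}
\Omega&:=\big\{(\ul{u},y)\in\bR^2\times[1,T) \,:\,
\max(|u_1|,|u_2|)\le c,\ \ a<|u_1u_2|\cdot y\le b\big\},\\
Q_\Omega(\ul{x})&:=\big\{q\in\bN \,:\, (\|qx_1\|,\|qx_2\|,q)\in\Omega\big\}.
\end{align*}

\begin{theorem}\label{Thm_Q}
Let $\eps>0$. For almost every $\ul{x}\in\bR^2$, the formula
\[
\big|Q_\Omega(\ul{x})\big|=2(b-a)(\ln T)^2
+O_{\ul{x},\eps}\Big(\big(b^{1/2}\ln T+1\big)(\ln\ln T)^{3+\eps}\Big)
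\]
holds simultaneously for all $T\ge16$, $0\le a<b\le1$ and
$(\ln T)^{-1}\le c\le1/2$. It remains true with $\Vol_3(\Omega)$ as the main
term.
\end{theorem}

We also bound the second moment of the weighted counts considered in
\cite{BFG}. Let $\Omega(y)\subset\bR^2$ be the section of $\Omega$ at height
$y$. For a Lipschitz function $h:[0,1]\to\bR$, put
\[
S_\Omega h(\ul{x}):=\sum_{q\in Q_\Omega(\ul{x})}h\Big(\frac qT\Big)
\qand
\cM_\Omega(h):=\int_1^T h\Big(\frac yT\Big)\Vol_2(\Omega(y))\,dy.
\]

\begin{theorem}\label{Thm_Var}
For all $T\ge16$, $0\le a<b\le1$ and $0<c\le1/2$,
\[
\int_{[0,1)^2}\big(S_\Omega h(\ul{x})-\cM_\Omega(h)\big)^2\,d\ul{x}
\ll_h b\cdot\ln T\cdot\ln(T/b).
\]
\end{theorem}

These results contain the three main theorems of \cite{BFG}, which we now
state in their original shape.

\begin{corollary}\label{Cor_BFG}
Let $\eta\in(1,2)$ and $\eps,\theta,\kappa>0$. In what follows $T\ge16$, and
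in \textup{(ii)} and \textup{(iii)} we take $0\le a<b<1$ and $0<c\le1/2$.
\begin{enumerate}
\item[(i)] For almost every $\ul{x}$, the difference
$|L(\ul{x};b)\cap[1,T)|-2b(\ln T)^2$ is
\begin{align*}
&O_{\ul{x},\eps}\big(b^{1-1/\eta}(\ln\ln T)^{3+\eps}\ln T\big)
&&\text{when } (\ln T)^{-\eta}\le b\le(\ln T)^{-\eta/(3-\eta)},\\
&O_{\ul{x},\eps}\big(b^{2/\eta}(\ln\ln T)^{3+\eps}(\ln T)^2\big)
&&\text{when } b\ge(\ln T)^{-\eta/(3-\eta)}.
\end{align*}
\item[(ii)] For almost every $\ul{x}$, the difference
$|Q_\Omega(\ul{x})|-\Vol_3(\Omega)$ is
\begin{align*}
&O_{\ul{x},\eps}\big(c^{-1}b^{1-1/\eta}(\ln\ln T)^{3+\eps}\ln T\big)
&&\text{when } (c\ln T)^{-\eta}\le b\le(c\ln T)^{-\eta/(3-\eta)},\\
&O_{\ul{x},\eps}\big(b^{2/\eta}(\ln\ln T)^{3+\eps}(\ln T)^2\big)
&&\text{when } b\ge(c\ln T)^{-\eta/(3-\eta)}.
\end{align*}
\item[(iii)] If $b\ge(\ln T)^{-\theta}$ and
$\theta_\kappa(t):=t^2/\ln(e+|t|)^{1+\kappa}$, then
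\[
\int_{[0,1)^2}\theta_\kappa\big(S_\Omega h(\ul{x})-\cM_\Omega(h)\big)\,d\ul{x}
\ll_{h,\theta} b(\ln T)^2.
\]
\end{enumerate}
\end{corollary}

Parts (i)--(iii) imply \cite[Theorems 1.1--1.3]{BFG} respectively. There the
exponent of $\ln\ln T$ in (i) and (ii) is $6+\eps$, and the bound in (iii) has
an extra factor $c^{-2}(\ln\ln T)^{3+\kappa}$. Moreover, (ii) and (iii) are
proved there under the assumptions $a\ge(\ln T)^{-\theta}$ and $b\ll c^2$.

\begin{remark}
For $a=0$, $c=1/2$ and fixed $b<1$, the discrepancy
$|Q_\Omega|-\Vol_3(\Omega)$ divided by $\Vol_3(\Omega)^{1/2}$ has a
non-degenerate normal limit \cite[Theorem 1.1]{BFG2}. In this case
Theorem~\ref{Thm_Var} therefore has the right order of magnitude, and
Theorem~\ref{Thm_Q} is sharp up to the power of $\ln\ln T$.
\end{remark}

\section{Organisation of the paper}

The counting function is a sum over $q<T$ of indicator functions of events
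$q\ul{x}\in E_q$, where $E_q$ is a hyperbolic strip in the torus. In
Section~\ref{Sec_Cor} we show that the absolute values of the covariances of
these events add up to $O((b-a)(\ln T)^2)$, as long as $b-a\ge1/T$. Every
horizontal or vertical circle meets $E_q$ in at most two arcs, so we can apply
the classical overlap estimate for arcs in one coordinate and then in the
other. Bounding the resulting errors trivially would lose a factor $\ln T$.
A third application of the same estimate, to the level sets of the error,
removes this loss.

Theorem~\ref{Thm_Var} follows at once (Section~\ref{Sec_Var}). It was
suggested in \cite[Section 2]{BFG} that such a second moment bound is not
attainable, which is why $\theta_\kappa$ appears there. In Section~\ref{Sec_Q}
we prove Theorem~\ref{Thm_Q} by the dyadic method of Rademacher and Menshov,
in the form familiar from Schmidt \cite{S}. The idea of running it in both $T$
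and $b$, with a weight depending on $b$, is taken from \cite{BFG}. It becomes
simpler here because our variance bound shrinks with the width $b-a$.
Section~\ref{Sec_L} contains the remaining deductions, and
Appendix~\ref{Sec_Vol} computes the main term. No outside result is used in
the proofs.

Direct overlap estimates for hyperbolic regions go back to Gallagher \cite{G}.
Both he and Schmidt \cite{S} reduce correlations by restricting the common
factors of numerators and denominators. The recent work closest to
Section~\ref{Sec_Cor} is that of Hauke-Treuer and Ram\'irez
\cite[Section 2]{HR}. They isolate the overlaps along the coordinate axes,
which correspond to the first term in \eqref{eq:pair} below, and control them
for arbitrary $\psi$ by truncating the regions. Elementary upper bounds for
overlaps of boxes also occur as auxiliary steps in \cite{BFG,BFG2}. What we
add is the observation that, in the present problem, a two-sided estimate for
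the unmodified strips already gives the variance bound, with no restriction on
common factors and no truncation.

Implied constants are absolute, except for the dependence shown in subscripts.
We write $\bT:=\bR/\bZ$ and $\ln^+t:=\max(\ln t,0)$.

\section{Correlations between hyperbolic strips}\label{Sec_Cor}

In this section we fix $0\le a<b$ and $0<c\le1/2$, and put $\beta:=b-a$. For
$q\in\bN$, let
\begin{equation}\label{eq:Eq}
E_q:=\big\{\ul{u}\in\bT^2 \,:\, \max(\|u_1\|,\|u_2\|)\le c,\ \
a<q\cdot\|u_1\|\cdot\|u_2\|\le b\big\}.
\end{equation}
Thus $Q_\Omega(\ul{x})$ consists of the $q<T$ with $q\ul{x}\in E_q$.
Multiplication by $q$ preserves Lebesgue measure on $\bT^2$, so the covariance
of the events $q\ul{x}\in E_q$ and $r\ul{x}\in E_r$ is
\[
C(q,r):=\int_{\bT^2}\chi_{E_q}(q\ul{x})\,\chi_{E_r}(r\ul{x})\,d\ul{x}
-\Vol_2(E_q)\Vol_2(E_r).
\]
All of our results rest on the following bound.

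\begin{lemma}\label{Lemma_Cov}
Let $T\ge e$ and $\Lambda:=\ln T+\ln^+(1/\beta)$. Then
\[
\sum_{1\le q,r<T}|C(q,r)|\ll\beta\cdot\Lambda\cdot\ln T.
\]
\end{lemma}

Given $q,r\in\bN$, we write
\[
d:=\gcd(q,r),\qquad q=dm,\qquad r=dn.
\]
We first recall the overlap estimate on the circle. An \emph{arc} is any
connected subset of $\bT$.

\begin{lemma}\label{Lemma_Arcs}
If each of $A,B\subset\bT$ is a union of at most two disjoint arcs, then
\[
\left|\int_\bT\chi_A(qx)\chi_B(rx)\,dx-\Vol_1(A)\Vol_1(B)\right|
\le2\min\left(\frac{\Vol_1(A)}{m},\frac{\Vol_1(B)}{n}\right).
\]
\end{lemma}

\begin{proof}
Multiplication by $d$ preserves measure, so we may replace $q,r$ by $m,n$.
Substituting $x=(u+j)/m$ turns the integral into
\[
\int_0^1\chi_A(u)\cdot\frac1m\sum_{j=0}^{m-1}
\chi_B\Big(\frac{nu+nj}{m}\Big)\,du.
\]
As $\gcd(m,n)=1$, the $m$ points $(nu+nj)/m$ are equally spaced in $\bT$. An
arc of length $\lambda$ contains between $m\lambda-1$ and $m\lambda+1$ of
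them, so the average over $j$ is within $2/m$ of $\Vol_1(B)$. This gives the
bound $2\Vol_1(A)/m$, and the other one follows by symmetry.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lemma_Cov}]
For $v\in\bT$, consider the section
\[
\{w\in\bT:(v,w)\in E_q\}=\{w\in\bT:(w,v)\in E_q\}.
\]
It is empty unless $0<\|v\|\le c$, and then it is given by $\|w\|\le c$ and
$a/(q\|v\|)<\|w\|\le b/(q\|v\|)$. Hence it is a union of at most two disjoint
arcs, and its measure $\ell_q(v)$ satisfies
\[
\ell_q(v)\le\phi_q(v):=\min\Big(1,\frac{2\beta}{q\|v\|}\Big),
\]
where $\phi_q(0):=1$. Integrating, we get
\begin{equation}\label{eq:phi}
\Vol_2(E_q)\le\int_\bT\phi_q
\le\frac{4\beta}{q}\Big(1+\ln^+\frac{q}{4\beta}\Big)
\ll\frac{\beta\Lambda}{q}\qquad\text{for }q<T.
\end{equation}
Fix $q,r<T$, and define
\[
\Delta(v,w):=\min\Big(\frac{\phi_q(v)}{m},\frac{\phi_r(w)}{n}\Big)
\qand
K:=\int_{\bT^2}\Delta(v,w)\,dv\,dw.
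\]

\medskip
\noindent\textbf{Step 1: the second coordinate.}
For fixed $x_1$, we apply Lemma~\ref{Lemma_Arcs} to the section of $E_q$ at
$qx_1$ and the section of $E_r$ at $rx_1$. After integration over $x_1$, this
gives
\begin{equation}\label{eq:step1}
\left|\int_{\bT^2}\chi_{E_q}(q\ul{x})\chi_{E_r}(r\ul{x})\,d\ul{x}
-\int_\bT\ell_q(qx)\ell_r(rx)\,dx\right|
\le2\int_\bT\Delta(qx,rx)\,dx.
\end{equation}

\medskip
\noindent\textbf{Step 2: the first coordinate.}
By Fubini's theorem,
\[
\int_\bT\ell_q(qx)\ell_r(rx)\,dx
=\int_{\bT^2}\left(\int_\bT\chi_{E_q}(qx,v)\,\chi_{E_r}(rx,w)\,dx\right)dv\,dw.
\]
By Lemma~\ref{Lemma_Arcs}, the inner integral is within $2\Delta(v,w)$ of
$\ell_q(v)\ell_r(w)$. Therefore
\begin{equation}\label{eq:step2}
\left|\int_\bT\ell_q(qx)\ell_r(rx)\,dx-\Vol_2(E_q)\Vol_2(E_r)\right|\le2K.
\end{equation}

\medskip
\noindent\textbf{Step 3: the error in Step 1.}
For $\lambda>0$, the sets $A_\lambda:=\{\phi_q>m\lambda\}$ and
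$B_\lambda:=\{\phi_r>n\lambda\}$ are arcs, and
$\Delta(v,w)=\int_0^\infty\chi_{A_\lambda}(v)\chi_{B_\lambda}(w)\,d\lambda$.
So Lemma~\ref{Lemma_Arcs} also yields
\begin{equation}\label{eq:step3}
\int_\bT\Delta(qx,rx)\,dx
\le\int_0^\infty\Vol_1(A_\lambda)\Big(\Vol_1(B_\lambda)+\frac2m\Big)\,d\lambda
=K+\frac{2}{m^2}\int_\bT\phi_q.
\end{equation}

\medskip
\noindent\textbf{Step 4: summation.}
Since $\min(X,Y)\le X^{3/4}Y^{1/4}$, $qm=dm^2$ and $rn=dn^2$, we have
\[
K\le\frac{2\beta}{d\,m^{3/2}n^{1/2}}
\int_{\bT^2}\frac{dv\,dw}{\|v\|^{3/4}\|w\|^{1/4}}
\ll\frac{\beta}{d\,m^{3/2}n^{1/2}}.
\]
Together with \eqref{eq:phi}--\eqref{eq:step3}, this shows that
\begin{equation}\label{eq:pair}
|C(q,r)|\le4K+\frac4{m^2}\int_\bT\phi_q
\ll\frac{\beta}{d\,m^{3/2}n^{1/2}}+\frac{\beta\Lambda}{d\,m^3}.
\end{equation}
As $C(q,r)=C(r,q)$, it is enough to sum over $r\le q$, that is, over $n\le m$.
Summing first over $n$, we obtain
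\[
\sum_{1\le q,r<T}|C(q,r)|
\ll\beta\sum_{1\le d,m<T}\Big(\frac1{dm}+\frac{\Lambda}{dm^2}\Big)
\ll\beta\big((\ln T)^2+\Lambda\ln T\big).
\]
Since $\ln T\le\Lambda$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{Thm_Var}}\label{Sec_Var}

We have $S_\Omega h(\ul{x})=\sum_{q<T}h(q/T)\chi_{E_q}(q\ul{x})$. By
Lemma~\ref{Lemma_Cov}, the variance of this function is at most
\[
\|h\|_\infty^2\sum_{q,r<T}|C(q,r)|
\ll_h\beta\cdot\ln T\cdot\ln(T/\beta)\le b\cdot\ln T\cdot\ln(T/b),
\]
because $t\mapsto t\ln(T/t)$ is increasing on $(0,1]$. Its mean is
$\sum_{q<T}h(q/T)\Vol_2(E_q)$, which equals $\cM_\Omega(h)+O_h(b^{1/2})$ by
\eqref{eq:sumint}, applied to $b$ and to $a$. Adding the square of this error
to the variance proves the theorem. \qed

\section{Proof of Theorem \ref{Thm_Q}}\label{Sec_Q}

Let $N(T,b,c)$ denote $|Q_\Omega(\ul{x})|$ in the case $a=0$, and put
$N(T,0,c):=0$. This function is non-decreasing in each of its three arguments.
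We estimate it first on a grid, and then everywhere by monotonicity.

\subsection{A dyadic square function}

For a bounded interval $I\subset[0,\infty)$ and an interval $J=(a,b]$, define
the following function of $\ul{x}\in\bT^2$:
\[
D_c(I,J):=\sum_{q\,:\,\ln q\in I}
\big(\chi_{E_q}(q\ul{x})-\Vol_2(E_q)\big),
\]
where $E_q$ is given by \eqref{eq:Eq}. It is additive in $I$ and in $J$, and
\begin{equation}\label{eq:D2}
\int_{\bT^2}D_c(I,J)^2\,d\ul{x}=\sum_{q,r\,:\,\ln q,\,\ln r\in I}C(q,r).
\end{equation}
For $s\in\bN$, we consider the families of dyadic intervals
\begin{align*}
\cI_s&:=\big\{[(j-1)2^i,\,j2^i) \,:\, 0\le i\le s,\ 1\le j\le2^{s-i}\big\},\\
\cJ_s&:=\big\{((j-1)2^{-i},\,j2^{-i}] \,:\, 0\le i\le2s,\ 1\le j\le2^i\big\},
\end{align*}
where $i$ and $j$ are integers, and we set
\[
Z_s:=\sum_{c\in\{2^{-s},\,1/2\}}\ \sum_{J\in\cJ_s}\ \sum_{I\in\cI_s}
\frac{D_c(I,J)^2}{\sup J}.
\]
Each point of $[0,2^s)$ lies in $s+1$ intervals of $\cI_s$, and each
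$J\in\cJ_s$ has length at least $4^{-s}$. Hence \eqref{eq:D2} and
Lemma~\ref{Lemma_Cov}, with $\ln T=2^s$ and $\Lambda\ll2^s$, give
\[
\sum_{I\in\cI_s}\int_{\bT^2}D_c(I,J)^2\,d\ul{x}\ll s\,4^s\Vol_1(J).
\]
Moreover,
\[
\sum_{J\in\cJ_s}\frac{\Vol_1(J)}{\sup J}
=\sum_{i=0}^{2s}\sum_{j=1}^{2^i}\frac1j\ll s^2.
\]
Thus $\int_{\bT^2}Z_s\,d\ul{x}\ll s^34^s$. The series
$\sum_s s^{-4-2\eps}4^{-s}Z_s$ therefore has a finite integral, and for almost
every $\ul{x}$,
\begin{equation}\label{eq:Z}
Z_s\ll_{\ul{x},\eps}s^{4+2\eps}\,4^s\qquad\text{for all }s\in\bN.
\end{equation}
We fix such a point $\ul{x}$ for the rest of the proof.

\subsection{Parameters on a grid}

Let $1\le k\le2^s$ be an integer, let $b\in(0,1]$ be a multiple of $4^{-s}$,
and let $c\in\{2^{-s},1/2\}$. The binary expansions of $k$ and $b$ partition
$[0,k)$ into at most $s+1$ intervals from $\cI_s$, and $(0,b]$ into at most
$2s+1$ intervals $J\in\cJ_s$, all with $\sup J\le b$. By the Cauchy--Schwarz
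inequality and \eqref{eq:Z},
\[
D_c\big([0,k),(0,b]\big)^2\le(s+1)(2s+1)\cdot b\cdot Z_s
\ll_{\ul{x},\eps}b\,4^s s^{6+2\eps}.
\]
By Lemma~\ref{Lemma_Vol} with $h=1$, the mean of $N(e^k,b,c)$ is
$2bk^2+O(b^{1/2}2^ss)$. Hence
\begin{equation}\label{eq:grid}
N(e^k,b,c)=2bk^2+O_{\ul{x},\eps}\big(b^{1/2}2^ss^{3+\eps}\big),
\end{equation}
and this also holds trivially for $b=0$.

\subsection{General parameters}

Let $T\ge16$, $0\le b\le1$ and $(\ln T)^{-1}\le c\le1/2$. Choose $s$ with
$2^{s-1}<\ln T\le2^s$, so that $c\ge2^{-s}$ and $s\ll\ln\ln T$. Round $\ln T$
down and up to integers $k_-$ and $k_+$, and round $b$ down and up to
multiples $b_-$ and $b_+$ of $4^{-s}$. Then
\[
N(e^{k_-},b_-,2^{-s})\le N(T,b,c)\le N(e^{k_+},b_+,1/2),
\]
and \eqref{eq:grid} applies to both outer terms. Since
\[
b_\pm k_\pm^2=b(\ln T)^2+O(b\ln T+1)
\qand
b_\pm^{1/2}\,2^s\ll b^{1/2}\ln T+1,
\]
we conclude that
\[
N(T,b,c)=2b(\ln T)^2
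+O_{\ul{x},\eps}\Big(\big(b^{1/2}\ln T+1\big)(\ln\ln T)^{3+\eps}\Big).
\]
The first claim now follows from $|Q_\Omega(\ul{x})|=N(T,b,c)-N(T,a,c)$. For
the second, we apply \eqref{eq:vol} to $b$ and to $a$ and find that
\[
\Vol_3(\Omega)=2(b-a)(\ln T)^2+O\big(b^{1/2}\ln T\cdot\ln\ln T\big).
\]
This completes the proof. \qed

\section{Proofs of Theorem \ref{Thm_L} and Corollary \ref{Cor_BFG}}
\label{Sec_L}

\begin{proof}[Proof of Theorem \ref{Thm_L}]
If $x_1$ and $x_2$ are irrational, then
$|L(\ul{x};b)\cap[1,T)|=N(T,b,1/2)$. So the first part is
Theorem~\ref{Thm_Q} with $a=0$ and $c=1/2$.

For the second part, put $N_{s,i}:=N(e^{2^s},2^i,1/2)$ for $s,i\in\bN$. By
\eqref{eq:phi} and Lemma~\ref{Lemma_Cov}, the mean $\mu_{s,i}$ and the
variance of $N_{s,i}$ are both $O(2^i4^s)$. Hence
$\sum_{s,i}(2^i4^s)^{-2}(N_{s,i}-\mu_{s,i})^2$ has a finite integral, and for
almost every $\ul{x}$ we have $N_{s,i}\ll_{\ul{x}}2^i4^s$ for all $s,i$. It
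remains to choose $2^{s-1}<\ln T\le2^s$ and $2^{i-1}\le b<2^i$, and to use
monotonicity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor_BFG}]
The case $b\ge1$ of (i) follows from the second part of Theorem~\ref{Thm_L},
since then $b\le b^{2/\eta}$. Suppose that $b<1$, and put $\gamma:=1$ in (i)
and $\gamma:=c$ in (ii). In each of the stated ranges we have
$1>b\ge(\gamma\ln T)^{-\tau}$ for some $\tau\in(0,2)$. This forces
$\gamma>(\ln T)^{-1}$ and $b\ge(\ln T)^{-2}$. Theorems~\ref{Thm_L}
and~\ref{Thm_Q} therefore apply, and they bound the two differences by
\[
O_{\ul{x},\eps}\big(b^{1/2}\ln T\cdot(\ln\ln T)^{3+\eps}\big).
\]
Since $\eta<2$, we have $b^{1/2}\le b^{1-1/\eta}$, which settles the first
range. In the second range $b^{(3-\eta)/\eta}\ln T\ge1/\gamma\ge1$, and so
\[
b^{1/2}\ln T\le b^{1-1/\eta}\ln T\cdot b^{(3-\eta)/\eta}\ln T
=b^{2/\eta}(\ln T)^2.
\]
Finally, (iii) follows from Theorem~\ref{Thm_Var}, because
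$\theta_\kappa(t)\le t^2$ and $\ln(T/b)\ll_\theta\ln T$.
\end{proof}

\appendix

\section{Volume estimates}\label{Sec_Vol}

For $0<c\le1/2$, $b\ge0$ and $y\ge1$, let
\[
V_b(y):=\Vol_2\big(\{\ul{u}\in[-c,c]^2 \,:\, |u_1u_2|\cdot y\le b\}\big).
\]
Then $\Vol_2(\Omega(y))=V_b(y)-V_a(y)$ for $1\le y<T$, and
$\Vol_2(E_q)=V_b(q)-V_a(q)$.

\begin{lemma}\label{Lemma_Vol}
Let $0\le b\le1$ and $T\ge e$, and let $h:[0,1]\to\bR$ be Lipschitz. Then
\begin{align}
\int_1^TV_b(y)\,dy
&=2b(\ln T)^2+O\big(b^{1/2}\ln(1/c)\ln T\big),\label{eq:vol}\\
\sum_{1\le q<T}h\Big(\frac qT\Big)V_b(q)
&=\int_1^Th\Big(\frac yT\Big)V_b(y)\,dy+O_h\big(b^{1/2}\big).
\label{eq:sumint}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $b>0$. If $y\ge b/c^2$, then
\[
V_b(y)=4\int_0^c\min\Big(c,\frac{b}{yu}\Big)\,du
=\frac{4b}{y}\Big(1+\ln\frac{c^2y}{b}\Big).
\]
If $1\le y<b/c^2$, then $V_b(y)=4c^2<4b/y$ and $\ln y<2\ln(1/c)$. In both
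cases
\begin{equation}\label{eq:V}
\Big|V_b(y)-\frac{4b\ln y}{y}\Big|
\le\frac{4b}{y}\Big(1+\ln\frac1b+2\ln\frac1c\Big)
\ll\frac{b^{1/2}\ln(1/c)}{y},
\end{equation}
and integration gives \eqref{eq:vol}.

The quantity $V_b(1)$ is largest when $c=1/2$, so \eqref{eq:V} shows that
$V_b(1)\ll b^{1/2}$. As $V_b$ is non-negative and non-increasing, the function
$g(y):=h(y/T)V_b(y)$ has supremum norm and total variation $O_h(b^{1/2})$ on
$[1,T]$. The difference between $\sum_{1\le q<T}g(q)$ and $\int_1^Tg$ is at
most the sum of these two quantities, which proves \eqref{eq:sumint}.
\end{proof}

\end{document}
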